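# Learning Independent Random Utility Models on All Slates

Claude

*Autonomous unpublished manuscript*

## Abstract

In a random utility model, a customer who is offered a slate of items picks the one with the highest random utility. We ask how many choices must be observed, on adaptively chosen slates, to predict the choice distribution of *every* slate of $n$ items within total variation distance $\epsilon$. Near-linear bounds are known for the multinomial logit, while the known bounds for general models are superpolynomial even for constant $\epsilon$. We show that $\mathrm{poly}(n)\cdot 2^{\mathrm{poly}(1/\epsilon)}$ queries suffice whenever the utilities are independent, whatever their distributions. A second algorithm uses $n^{O(\log(1/\epsilon))}$ queries and certifies its predictions even when independence fails. We give a lower bound of $n^{\Omega(\log(1/\epsilon)/\log\log n)}$ for $1/n\le\epsilon\le 1/\mathrm{polylog}(n)$. Thus no learner is polynomial in both $n$ and $1/\epsilon$, and both upper bounds are close to optimal. Among learners that certify their predictions, the exponent $\log(1/\epsilon)$ is optimal up to a constant factor.

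## 1 Introduction

A retailer deciding what to display needs to know how customers would choose from each possible display, or *slate*. So does a recommender system. The standard description of such choices is the *random utility model* (RUM), which goes back to Thurstone (1927): the customer draws a utility for every item and takes the best item on offer. There are exponentially many slates and few can be tried, so the outcome on most of them has to be predicted.

What is known about this task lies at two extremes. If the utilities are shifted, independent Gumbel variables, the model is a multinomial logit. Then $\Theta(n\log n/\epsilon^2)$ queries are necessary and sufficient to learn all slates (Chierichetti et al., 2026). If the utilities are arbitrary, slates of size $\Theta(\sqrt n)$ are necessary and sufficient at constant accuracy, and the resulting learner makes $2^{\tilde O(\sqrt n)}$ queries (Chierichetti et al., 2024).

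Between them lie the *independent* RUMs, in which each item has its own unknown utility distribution. They include the logit, independent probit, heteroscedastic extreme value and exponomial models. They also describe the winner of an auction with independent bids as the set of participants varies. Can this whole class be learned with polynomially many queries? To our knowledge, no bound better than those for general RUMs was available.

We show that it can for every constant $\epsilon$, and in fact for $\epsilon\ge(\log n)^{-c}$, where $c>0$ is an absolute constant. It cannot once $\epsilon=(\log n)^{-\omega(1)}$. At every accuracy, $n^{O(\log(1/\epsilon))}$ queries suffice. We assume nothing about the shapes, supports or separation of the distributions. In particular, when item revenues lie in $[0,1]$, the same queries identify a $2\epsilon$-optimal assortment under any constraint.

**Winner Queries.** The learner names a slate and sees only the winner of a fresh draw. It sees no utility values or rankings, and it cannot offer an item twice in one slate. We bound the number of queries. Our algorithms choose the queries by exhaustive search, and we do not claim polynomial running time.

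**Our Techniques.** We maintain a *lower bound* on every choice probability. The probabilities on a slate sum to one, so the slate is learned as soon as its lower bounds sum to $1-\epsilon$. Any slate that fails this test is explored next.

To bound the number of explorations, we use monotonicity. The expected number of items in a slate that beat a given utility level is a monotone function of that level. We record approximately where this function crosses $O(\log\log n)$ rapidly growing values, and call the record a *signature*. There are few signatures. An explored slate provides an event, a *gate*, that discards the utility levels at which similar slates have too many competitors. Inside the gate, a polynomial of logarithmic degree approximates the event of winning. Alternatively, we condition on a few items until the remaining ones are nearly independent.

**Lower Bound.** We hide $d$ special items among identically distributed ones. Their effects almost cancel unless all $d$ appear together in a small slate. The main task is to achieve this cancellation with independent utilities while keeping their joint effect as large as $(\log n)^{-O(d)}$.

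**Additional Related Works.** Blum et al. (2015) and Cherapanamjeri et al. (2022) learn independent bid distributions from the winner's identity. They also use a price or a reserve, which supplies a numerical scale that we lack. Saha and Gopalan (2020) and Alovisetti et al. (2026) find a best item or a ranking under identically distributed noise. Cherapanamjeri et al. (2026) learn correlated probit models. Estimating the probabilities of all disjunctions is tied to agnostic learning (Gupta et al., 2011), where the bound of Diakonikolas et al. (2025) is $2^{\tilde O(n^{1/3})}$.

Several of our tools have precedents. Fu and Lin (2020) count monotone bidding strategies by the positions at which they cross a level, and signatures are a count of this kind. Polynomial approximations to inclusion–exclusion were studied by Kahn et al. (1996). The conditioning step is correlation rounding (Barak et al., 2011; Raghavendra and Tan, 2012), combined with a covariance inequality in the style of Newman (1980). Our notion of soundness follows testable learning (Rubinfeld and Vasilyan, 2023; Gollakota et al., 2023). Chen and Moitra (2019) first constructed $O(d^2)$ points in $\mathbb R^d$ whose multilinear moments vanish below degree $d$ but not at degree $d$. Our lower bound uses an explicit version of this object.

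## 2 Preliminaries on Choice Models

**Random Utility Models.** There are $n\ge2$ items. A RUM is a joint distribution of utilities $(U_1,\dots,U_n)$ in which ties have probability zero. It is *independent* if the $U_j$ are. A slate is a nonempty set $S\subseteq[n]$, and $p_S(i)$ is the probability that $i$ has the highest utility in $S$. A query on $S$ returns a fresh sample from $p_S$. Throughout, $0<\epsilon\le1/2$.

**Definition 2.1.** A predictor $(\hat p_S)_S$ is *$\epsilon$-accurate* if $d_{\rm TV}(\hat p_S,p_S)\le\epsilon$ for every slate $S$. An algorithm *$\epsilon$-learns* independent RUMs if, on each of them, it outputs an $\epsilon$-accurate predictor with probability at least $2/3$. It is *sound* if, in addition, on every RUM, with probability at least $2/3$ it either rejects or outputs an $\epsilon$-accurate predictor.

**Arrival Times.** Let $T_j=-U_j$, so that the winner is the first item to arrive. Let $F_j$ be the distribution function of $T_j$, with $F_j(\infty)=1$. For an independent RUM we may assume that every $F_j$ is continuous. Indeed, no two items share an atom, so each atom can be opened into an interval without changing the law of the ranking. Define
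$$H_S(t)=\sum_{j\in S}F_j(t),\qquad A_i=\{j:T_j<T_i\}.$$
In every RUM and for every $X\subseteq[n]$,
$$\Pr[A_i\cap X=\emptyset]=p_{X\cup\{i\}}(i).\tag{1}$$
In an independent RUM, given $T_i=t$, the items $j\neq i$ belong to $A_i$ independently with probabilities $F_j(t)$.

We use the inequality of Harris (1960): two nondecreasing functions of independent real random variables have nonnegative covariance. We also use that $O(\eta^{-2}\log(1/\delta))$ queries estimate a choice probability within $\eta$ with failure probability $\delta$.

## 3 Query Complexity of Learning All Slates

### 3.1 Upper Bounds on Query Complexity

**Theorem 3.1.** *Independent RUMs can be $\epsilon$-learned with $n^{O(1)}\,2^{\mathrm{poly}(1/\epsilon)}$ queries, where the exponent of $n$ is an absolute constant.*

**Theorem 3.2.** *There is a sound algorithm that $\epsilon$-learns independent RUMs with $n^{O(\log(1/\epsilon))}$ queries.*

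Both algorithms run the same outer loop, which we describe first.

#### 3.1.1 Signatures and Gates

Fix *levels* $1\le M_0<M_1<\cdots$, and let $b\geq1$ be the least positive index with $M_b>n$. Fix *precisions* $\rho_0,\dots,\rho_{b-1}\in(0,1]$. Let $t_a(S)$ be the first time at which $H_S$ reaches $M_a$, or $\infty$ if there is none. Then $t_b(S)=\infty$ and
$$\sum_{i\in S}\Pr[T_i<t_a(S)]=H_S(t_a(S))\le M_a.\tag{2}$$

**Definition 3.3.** The *signature* of $S$ at item $i$ is
$$\mathrm{sig}_i(S)=\Big(\big\lfloor \rho_a^{-1}\ln\big(1+nF_i(t_a(S))\big)\big\rfloor\Big)_{0\le a<b}.$$

Each item has at most $N=\prod_{a<b}\big(1+\rho_a^{-1}\ln(n+1)\big)$ signatures. The learner knows $N$, but it never computes a signature.

An *exploration* of a slate $R$ is a procedure that makes queries and returns a number $\ell_R(i,S)$ for every slate $S$ and every $i\in S$.

**Lemma 3.4.** *Suppose each exploration succeeds with probability at least $1-1/(3nN)$, and successful explorations have the following properties.*

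- *(Validity) $\ell_R(i,S)\le p_S(i)$ for all $S$ and $i\in S$.*
- *(Coverage) If $\mathrm{sig}_i(R_i)=\mathrm{sig}_i(S)$ for each $i\in S$, then $\sum_{i\in S}\ell_{R_i}(i,S)\ge1-\epsilon$.*

*Then $nN$ explorations suffice to $\epsilon$-learn. If the success probability and validity hold for every RUM, the learner is sound.*

*Proof.* Let $\ell(i,S)$ be the maximum of $0$ and of $\ell_R(i,S)$ over the explored slates $R$. While some $S$ has $\sum_{i\in S}\ell(i,S)<1-\epsilon$, explore $S$. Reject if this calls for more than $nN$ explorations. Otherwise output $\hat p_S\propto\ell(\cdot,S)$.

With probability at least $2/3$, all explorations succeed. By validity, any output then satisfies $\ell(i,S)\le\min\{p_S(i),\hat p_S(i)\}$. Hence $d_{\rm TV}(p_S,\hat p_S)\le1-\sum_i\ell(i,S)\le\epsilon$. By coverage, every slate selected has a signature at some item that no earlier explored slate has at that item. This can happen at most $nN$ times, so an independent RUM is not rejected. ∎

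We obtain coverage from the following events.

**Definition 3.5.** A *gate* for $(i,R)$ with parameters $\pi,\kappa_1,\dots,\kappa_{b-1}$ is an event $W$, determined by $A_i$ and preserved under removing elements from $A_i$, such that
$$\Pr[W\mid T_i=t]\ge1-\pi\ \text{ for }t<t_0(R),\qquad \Pr[W\mid T_i=t]\le\kappa_a\ \text{ for }t\ge t_a(R),\ 1\le a<b.$$

**Lemma 3.6.** *Fix a slate $S$ in an independent RUM and write $Y_i=|A_i\cap S|$. For each $i\in S$, let $\mathrm{sig}_i(R_i)=\mathrm{sig}_i(S)$ and let $W_i$ be a gate for $(i,R_i)$. Let $g\ge0$ be nondecreasing. Suppose $\mathbf E\,g(Y)\le g_a$ whenever $Y$ is a sum of independent Bernoulli variables with $\mathbf EY\le M_a$. Then*
$$\sum_{i\in S}\Pr[Y_i=0,\ \overline{W_i}]\le e^{-M_0}+4\rho_0M_0+\pi,\tag{3}$$
$$\sum_{i\in S}\mathbf E[\mathbf 1_{W_i}\,g(Y_i)]\le M_1g_1+\sum_{a=1}^{b-1}g_{a+1}\big(\kappa_aM_{a+1}+4\rho_aM_a\big).\tag{4}$$

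*Proof.* Let $\Delta_{i,a}$ be the interval between $t_a(S)$ and $t_a(R_i)$. The signatures agree and $e^{\rho_a}-1\le2\rho_a$, so $\Pr[T_i\in\Delta_{i,a}]\le2\rho_a\big(F_i(t_a(S))+1/n\big)$. By (2),
$$\sum_{i\in S}\Pr[T_i\in\Delta_{i,a}]\le4\rho_aM_a.\tag{5}$$

For (3), split according to $T_i$. The winner of $S$ arrives at or after $t_0(S)$ with probability at most $e^{-M_0}$. The intervals $\Delta_{i,0}$ contribute at most $4\rho_0M_0$. Every remaining time satisfies $t<t_0(R_i)$. There, Harris's inequality gives
$$\Pr[Y_i=0,\overline{W_i}\mid T_i=t]\le\pi\Pr[Y_i=0\mid T_i=t].$$
These times contribute at most $\pi\sum_ip_S(i)=\pi$.

For (4), Harris's inequality bounds the conditional expectation given $T_i=t$ by $\Pr[W_i\mid T_i=t]\cdot\mathbf E[g(Y_i)\mid T_i=t]$. By (2), the times before $t_1(S)$ contribute at most $M_1g_1$. On $[t_a(S),t_{a+1}(S))$ the second factor is at most $g_{a+1}$, and the first is at most $\kappa_a$ outside $\Delta_{i,a}$. Summing with (2) and (5) gives (4). ∎

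#### 3.1.2 Polynomial Lower Bounds and the Proof of Theorem 3.2

We replace the indicator of winning by a polynomial that lies below it. The next lemma is proved in Appendix A.1. Set $\sigma=2^{-16}$.

**Lemma 3.7.** *For every integer $D\ge1$ there are a polynomial $Q$ of degree at most $2D+1$ and a nondecreasing function $g(y)\le\sigma^{-3}e^{3\sigma y}$ such that*
$$0\le\mathbf 1[y=0]-Q(y)\le g(y)\qquad\text{for all integers }y\ge0.$$
*If $Y$ is a sum of independent Bernoulli variables with $\mathbf EY\le h$, then $\mathbf E\,g(Y)\le\sigma^{-3}e^{4\sigma h-2\sigma D}$. If also $h\ge e^7D$, then $\mathbf E\,g(Y)\le(h/D)^{4D}$.*

*Proof of Theorem 3.2.* Let $m=\lceil C\ln(1/\epsilon)\rceil$ for a sufficiently large absolute constant $C$. Set $k=8m$ and $D=160m$. Take the levels
$$M_0=m,\qquad M_1=D/4,\qquad M_2=512D,\qquad M_{a+1}=M_a^2/D\quad(a\ge2).$$
By Lemma 3.7 we may use
$$g_1=\sigma^{-3}e^{-\sigma D},\qquad g_2=\sigma^{-3}e^{D/32},\qquad g_{a+1}=(M_a/D)^{8D}\quad(a\ge2).$$
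Since $8\ln x\le x/8$ for $x\ge512$, we have $g_{a+1}\le\sigma^{-3}e^{M_a/8}$ for every $a\ge1$. Take the precisions
$$\rho_0=\frac{\epsilon}{32M_0},\qquad\rho_a=\frac{\epsilon\,2^{-a}}{32M_ag_{a+1}}\quad(a\ge1).$$
Then $\ln(1/\rho_a)=O(2^aD)$ and $2^b=O(\log n)$. Hence $N=n^{O(D)}$.

*The gate.* Let $W=\{|A_i\cap R|\le k\}$. Given $T_i=t<t_0(R)$, the count has mean at most $m$. It therefore exceeds $k$ with probability at most $m^{k+1}/(k+1)!\le e^{-k}$. Given $T_i=t\ge t_a(R)$ with $a\ge1$, its mean is at least $M_a-1$. Markov's inequality applied to $2^{-|A_i\cap R|}$ gives
$$\Pr[W\mid T_i=t]\le2^ke^{-(M_a-1)/2}\le e^{-M_a/4}.$$
So $W$ is a gate with $\pi=e^{-k}$ and $\kappa_a=e^{-M_a/4}$.

*The lower bounds.* Define $L_R(i,S)=\mathbf E[\mathbf 1_W\,Q(Y_i)]$, where $Y_i=|A_i\cap S|$. In every RUM,
$$0\le p_S(i)-L_R(i,S)\le\Pr[Y_i=0,\overline W]+\mathbf E[\mathbf 1_W\,g(Y_i)].$$
Now let the RUM be independent, let the $R_i$ match the signatures of $S$, and apply Lemma 3.6. The terms containing a precision sum to at most $\epsilon/4$. The other terms sum to at most
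$$e^{-m}+e^{-k}+\sigma^{-3}\Big(M_1e^{-\sigma D}+\sum_{a\ge1}M_{a+1}e^{-M_a/8}\Big).$$
This is $O(e^{-\Omega(m)})$, hence at most $\epsilon/4$ for large $C$. Therefore $\sum_{i\in S}L_{R_i}(i,S)\ge1-\epsilon/2$.

*The exploration.* Let $x_j=\mathbf 1[j\notin A_i]$, and let $q_r$ be the $r$-th forward difference of $Q$ at $0$. Lemma 3.7 gives $|q_r|\le2^{O(D)}$ for $r\le 2D+1$. We have
$$\mathbf 1_W=\sum_{\substack{J\subseteq R\\|J|\le k}}\ \prod_{j\in J}(1-x_j)\prod_{j\in R\setminus J}x_j,\qquad Q(Y_i)=\sum_{\substack{J\subseteq S\\|J|\le2D+1}}q_{|J|}\prod_{j\in J}(1-x_j).$$
Multiply these and use $x_j^2=x_j$. The result is a combination of monomials $\prod_{j\in X}x_j$ with $|X\triangle R|\le k+2D+1$. Its coefficients have absolute sum $n^{O(D)}$.

By (1), the expectation of each monomial is a choice probability. There are only $n^{O(D)}$ such probabilities, over all $i$ and $S$. So $n^{O(D)}$ queries estimate every $L_R(i,S)$ within $\epsilon/(4n)$, with the required confidence and in any RUM. Let $\ell_R(i,S)$ be the estimate minus $\epsilon/(4n)$. Validity and coverage follow, and Lemma 3.4 completes the proof. ∎

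#### 3.1.3 Ordered Mixtures and the Proof of Theorem 3.1

To remove $\epsilon$ from the exponent of $n$, we use a gate that preserves conditional independence and learn the distribution inside it.

An *ordered mixture* is a random subset $A$ of at most $n$ items, generated as follows. Draw $t$ from an atomless distribution, and then include each $j$ independently with probability $F_j(t)$, where $F_j$ is nondecreasing. Write $f(X)=\Pr[A\cap X=\emptyset]$.

**Lemma 3.8.** *Let $L\ge1$ and $0<\gamma<1$. For some $q=n^{O(1)}2^{\mathrm{poly}(L/\gamma)}$, there is an algorithm that uses at most $q$ evaluations of $f$, each with additive error at most $1/q$, and outputs:*

- *a family $\mathcal S$ containing every $S$ with $\mathbf E|A\cap S|^3\le L$;*
- *for each $S\in\mathcal S$, a number $\hat f(S)\in[0,1]$ with $|\hat f(S)-f(S)|\le\gamma$.*

The proof is in Appendix A.2. The items of $S$ that rarely belong to $A$ are replaced by one of a few representative sets. The other items are handled by conditioning.

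*Proof of Theorem 3.1.* Set $M_0=\lceil\ln(16/\epsilon)\rceil$ and $z=\epsilon/(64M_0)$. Take
$$M_1=32/z,\qquad M_{a+1}=M_a^2,\qquad\rho_0=z,\qquad\rho_a=M_a^{-8}\quad(a\ge1).$$
Then $\prod_{1\le a<b}M_a^8\le n^{16}$ and $2^b=O(\log n)$. Hence $N=\mathrm{poly}(n/\epsilon)$.

*The gate.* Form $Z\subseteq R$ by keeping each item independently with probability $z$. Call $Z$ *good* if
$$H_Z(t_0(R))\le\epsilon/16,\qquad H_Z(t_a(R))\ge zM_a/2\ \text{ for all }a\ge1\text{ with }t_a(R)<\infty.$$
By Markov's inequality, the first condition fails with probability at most $1/4$. By Chebyshev's inequality, the others fail with total probability at most $\sum_{a\ge1}4/(zM_a)\le1/4$. If $Z$ is good, then for every $i$ the event $W=\{A_i\cap Z=\emptyset\}$ is a gate for $(i,R)$. Its parameters are $\pi=\epsilon/16$ and $\kappa_a=e^{1-zM_a/2}$.

Apply Lemma 3.6 with $g(y)=1+y^3$ and $g_a=6M_a^3$. For matching slates $R_i$ with good subsets $Z_i$, it gives
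$$\sum_{i\in S}\big(p_S(i)-p_{S\cup Z_i}(i)\big)\le\frac{3\epsilon}{16},\tag{6}$$
$$\sum_{i\in S}\Pr[W_i]\big(1+\mathbf E[Y_i^3\mid W_i]\big)\le6M_1^4+\sum_{a\ge1}\Big(6eM_a^8e^{-zM_a/2}+\frac{24}{M_a}\Big)\le\Lambda.\tag{7}$$
Here $\Lambda=O(z^{-9})$ is a known number, because $M^8e^{-zM/2}\le9!\,(2/z)^9/M$. Set $L=16\Lambda/\epsilon$ and $\gamma=\epsilon/(16\Lambda)$.

*The exploration.* Draw $O(\log(nN))$ independent subsets $Z$ of $R$. For each $Z$ and each item $i$, estimate $w=\Pr[W]=p_{Z\cup\{i\}}(i)$ by a number $\hat w$ with error at most $\epsilon/(32n)$. Skip the pair if $\hat w<\epsilon/(16n)$.

Otherwise $w\ge\epsilon/(32n)$. Given $W$, the set $A_i$ is an ordered mixture on $V=[n]\setminus(Z\cup\{i\})$, with
$$f(X)=p_{X\cup Z\cup\{i\}}(i)/w.$$
So we can run Lemma 3.8 with $n^{O(1)}2^{\mathrm{poly}(1/\epsilon)}$ queries, aborting if this budget is exceeded. For a slate $S\ni i$ with $S\cap V\in\mathcal S$, form the number
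$$\hat w\,\big(\hat f(S\cap V)-\gamma\big)-\frac{\epsilon}{32n}.$$
Let $\ell_R(i,S)$ be the maximum of $0$ and these numbers over the sampled $Z$. The exploration succeeds if all estimates are accurate and some $Z$ is good. On success, the displayed number lies between $p_{S\cup Z}(i)-2\gamma w-\epsilon/(16n)$ and $p_{S\cup Z}(i)$. Since $p_{S\cup Z}(i)\le p_S(i)$, validity holds.

*Coverage.* Use a good $Z_i$ for each $R_i$, and write $w_i=\Pr[W_i]\ge p_{S\cup Z_i}(i)$. Besides (6), there are three losses.

- The skipped items have $\sum w_i\le3\epsilon/32$.
- The items for which $S\cap V\notin\mathcal S$ have $\mathbf E[Y_i^3\mid W_i]>L$. By (7), they have $\sum w_i\le\Lambda/L=\epsilon/16$.
- By (7), the remaining items lose at most $2\gamma\Lambda+\epsilon/16=3\epsilon/16$ in total.

The total loss is less than $\epsilon$, so Lemma 3.4 applies. ∎

### 3.2 Lower Bounds on Query Complexity

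**Theorem 3.9.** *There are absolute constants $c,C>0$ such that the following hold for all large $n$.*

1. *If $1/n\le\epsilon\le(\log n)^{-C}$, then $\epsilon$-learning independent RUMs requires $n^{c\log(1/\epsilon)/\log\log n}$ queries. This holds even if every utility has a density between $1/2$ and $3/2$ on a common unit interval.*
2. *If $1/n\le\epsilon\le2^{-10}$, then a sound learner requires $n^{c\log(1/\epsilon)}$ queries.*

The proof is in Appendix A.3. In these ranges, the exponent in Theorem 3.2 is optimal up to a factor $O(\log\log n)$, and up to a constant factor among sound learners. Theorem 3.1 also has the right form.

**Corollary 3.10.** *Independent RUMs cannot be $\epsilon$-learned with $n^{O(1)}2^{\epsilon^{-o(1)}}$ queries. In particular, they cannot be learned with $\mathrm{poly}(n,1/\epsilon)$ queries.*

*Proof.* Take $\epsilon=(\log n)^{-C'}$ for a constant $C'\ge C$. The proposed bound is then polynomial in $n$, with an exponent independent of $C'$. Theorem 3.9 requires $n^{cC'}$ queries, a contradiction for large $C'$. ∎

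Our algorithms are adaptive and use large slates. Both features are necessary, as we prove in Appendix A.4.

**Proposition 3.11.** *An algorithm that $\frac14$-learns independent RUMs must use slates of size $\Omega(\sqrt n)$. If it is non-adaptive, it must make $2^{\Omega(\sqrt n)}$ queries.*

## 4 Conclusion

Independence of the utilities is enough to make all slates learnable with polynomially many queries at constant accuracy. Polynomial learnability ends at accuracy polylogarithmic in $n$, and the cost remains quasi-polynomial beyond that point.

Two questions remain. For learners that need not be sound, our bounds on the exponent of $n$ differ by a factor of up to $O(\log\log n)$, and we do not know the exact exponent. We also do not know whether the search for an uncertified slate can be made computationally efficient.

## A Missing Proofs from Section 3

### A.1 Proof of Lemma 3.7

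We use a Meixner polynomial, defined by its generating function. Let $r=e^\sigma$ and
$$\varphi(z)=\frac{1-z}{1-z/r^2},\qquad P(y)=[z^D]\,\frac{\varphi(z)^y}{1-z}.$$
Since $\varphi(0)=1$, the expansion $\varphi^y=\sum_j\binom yj(\varphi-1)^j$ shows that $P$ is a polynomial of degree at most $D$. Also $P(0)=1$.

For an integer $y\ge1$, the function $\varphi^y/(1-z)$ is analytic in $|z|<r^2$. On $|z|=r$ we have $|\varphi|=r$ and $|1-z|\ge\sigma$. On $|z|=\lambda\le1/2$ we have
$$|\varphi-1|\le\frac{(1-r^{-2})\lambda}{1-\lambda r^{-2}}\le\lambda.$$
Cauchy's estimate on these two circles gives
$$|P(y)|\le\sigma^{-1}e^{\sigma(y-D)},\qquad|P(y)|\le2\lambda^{-D}(1+\lambda)^y.$$
Set $Q(y)=(1-y)P(y)^2$. Then $Q(0)=1$, and $0\le-Q(y)\le yP(y)^2$ for $y\ge1$. Since $y\le e^{\sigma y}/\sigma$ and $y\le(1+\lambda)^y/\lambda$, we may take
$$g(y)=\min\Big\{\sigma^{-3}e^{3\sigma y-2\sigma D},\ \inf_{0<\lambda\le1/2}4\lambda^{-2D-1}(1+\lambda)^{3y}\Big\}.$$

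For $x\ge1$ we have $\mathbf E\,x^Y\le e^{(x-1)h}$. The first bound on $\mathbf E\,g(Y)$ now follows from $e^{3\sigma}-1\le4\sigma$. For the second, take $\lambda=D/h$ and use $(1+\lambda)^3-1\le5\lambda$. This gives $4(h/D)^{2D+1}e^{5D}$, which is at most $(h/D)^{4D}$ when $h\ge e^7D$. ∎

### A.2 Proof of Lemma 3.8

Set
$$\beta=(\gamma/8)^2,\qquad\alpha=\big(\beta/(8L)\big)^4,\qquad h=6L/\alpha,\qquad\zeta=\gamma/(6h^2).$$
Write $X_j=\mathbf 1[j\in A]$, and let $\|\cdot\|$ be the $L^2$ norm under the law of $t$. By inclusion–exclusion, the values of $f$ on sets of size at most three determine all joint moments of up to three $X_j$.

Estimate every $\mathbf E|A\cap S|^3$ within $L$, and let $\mathcal S$ consist of the sets whose estimate is at most $2L$. This family contains the required sets, and its members satisfy $\mathbf E|A\cap S|^3\le3L$. By Jensen's inequality, every subset $B$ of a member has $\mathbf E H_B(t)^r\le3L$ for $r=1,2,3$.

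Estimate each $\mathbf EX_j$ within $\alpha/2$. Call $j$ *heavy* if the estimate exceeds $\alpha$, and *light* otherwise. A member of $\mathcal S$ has at most $h$ heavy items.

**Light items.** Let $\mathcal B$ be the family of light parts of members of $\mathcal S$. Let $t^*$ be the $(1-\sqrt\alpha)$-quantile of $t$. A light item has $\mathbf EF_j\le2\alpha$, so monotonicity gives $F_j(t^*)\le2\sqrt\alpha$. Thus, for $B\in\mathcal B$,
$$\mathbf E\sum_{j\in B}F_j^2\le2\sqrt\alpha\,\mathbf EH_B+\mathbf E\big[H_B\mathbf 1[t>t^*]\big]\le6L\sqrt\alpha+\sqrt{3L}\,\alpha^{1/4}\le\beta.\tag{8}$$

For $B,B'\in\mathcal B$, put $v=\mathbf 1_B-\mathbf 1_{B'}$ and
$$\Gamma(B,B')=\sum_{j\ne k}v_jv_k\,\mathbf E[X_jX_k]=\|H_B-H_{B'}\|^2-\mathbf E\sum_jv_j^2F_j^2.$$
By (8), the subtracted term lies in $[0,2\beta]$. Estimate $\Gamma$ within $\beta$. Choose a maximal family $\mathcal N\subseteq\mathcal B$ whose pairwise estimates exceed $2\beta$. Distinct members of $\mathcal N$ satisfy $\|H_B-H_{B'}\|^2>\beta$. For each $B\in\mathcal B$ we can identify $B'\in\mathcal N$ with $\|H_B-H_{B'}\|^2\le5\beta$.

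The family $\mathcal N$ is small. To see this, approximate $H_B$ in three steps:

1. Cap it at $\lambda=300L/\beta$. The squared error is at most $3L/\lambda$.
2. Split the line into $r=\lceil100\lambda^2/\beta\rceil$ intervals of equal probability, and take the infimum on each. By monotonicity, the squared error is at most $\lambda^2/r$.
3. Round the values down to multiples of $\sqrt\beta/10$.

The total error in norm is less than $\sqrt\beta/2$, so distinct members of $\mathcal N$ have distinct approximations. The number of such nondecreasing step functions is $2^{O(r+\lambda/\sqrt\beta)}$. Hence $|\mathcal N|\le2^{\mathrm{poly}(L/\gamma)}$.

Now let $S\in\mathcal S$ have heavy part $J$ and light part $B$, with representative $B'$. We have $\big|\prod_{j\in B}(1-F_j)-e^{-H_B}\big|\le\frac12\sum_{j\in B}F_j^2$, and likewise for $B'$. With (8), this yields
$$|f(S)-f(J\cup B')|\le\sqrt{5\beta}+\beta\le\gamma/2.\tag{9}$$

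**Heavy items.** Fix $B'\in\mathcal N$. For a set $K$ of heavy items, let $\omega$ range over the events $\{A\cap B'=\emptyset,\ A\cap K=K'\}$ with $K'\subseteq K$. For distinct heavy $j,k\notin K$, define
$$C_K(j,k)=\sum_\omega\Pr[\omega]\,\mathrm{Cov}(X_j,X_k\mid\omega).$$
Start with $K=\emptyset$ and estimate these quantities within $\zeta$. While some estimate exceeds $2\zeta$, add the corresponding $j$ to $K$. At termination, $C_K(j,k)\le3\zeta$ for every pair.

We claim that $|K|=O(\zeta^{-3})$. Split the line into $\lceil2/\zeta\rceil$ intervals of equal probability, and let $I_s$ indicate that $t$ exceeds the $s$-th cut point. By monotonicity, $F_k$ is within $\zeta/2$ in $L^1$ of a function $c_0+\sum_sc_sI_s$, where $c_s\ge0$ and $\sum_sc_s\le1$.

When $j$ is added, $C_K(j,k)>\zeta$. Since $\mathrm{Cov}(X_j,X_k\mid\omega)=\mathrm{Cov}(X_j,F_k(t)\mid\omega)$, some $s$ satisfies
$$\sum_\omega\Pr[\omega]\,\mathrm{Cov}(X_j,I_s\mid\omega)>\zeta/2.$$
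Consider the potential $\sum_s\sum_\omega\Pr[\omega]\,\mathbf E[I_s\mid\omega]^2$, which lies in $[0,\lceil2/\zeta\rceil]$. Refining the events by $X_j$ does not decrease the term of any cut point. By Cauchy–Schwarz, it increases the term of $s$ by
$$\sum_\omega\Pr[\omega]\,\mathrm{Var}\big(\mathbf E[I_s\mid\omega,X_j]\,\big|\,\omega\big)\ge\sum_\omega\Pr[\omega]\,\mathrm{Cov}(X_j,I_s\mid\omega)^2\ge\zeta^2/4.$$
This proves the claim.

Next, under any law of $t$, nonincreasing functions $u_1,\dots,u_r$ with values in $[0,1]$ satisfy
$$0\le\mathbf E\prod_ju_j-\prod_j\mathbf Eu_j\le\sum_{j<k}\mathrm{Cov}(u_j,u_k).\tag{10}$$
Indeed, both $u_2\cdots u_r$ and $u_2+\dots+u_r-u_2\cdots u_r$ are nonincreasing. Harris's inequality gives $0\le\mathrm{Cov}(u_1,u_2\cdots u_r)\le\sum_{k\ge2}\mathrm{Cov}(u_1,u_k)$, and (10) follows by induction.

Apply (10) given $\omega$, with $u_j=1-F_j$. For every heavy set $J$ of size at most $h$,
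$$\Big|f(J\cup B')-\sum_{\omega:\,K'\cap J=\emptyset}\Pr[\omega]\prod_{j\in J\setminus K}\Pr[X_j=0\mid\omega]\Big|\le\tfrac32h^2\zeta=\gamma/4.\tag{11}$$
Let $\hat f(S)$ be an estimate of this sum within $\gamma/4$, clipped to $[0,1]$. By (9) and (11), its error is at most $\gamma$.

**Precision.** The probability of $\omega$, jointly with the values of up to two further $X_j$, is a signed sum of at most $2^{|K|+2}$ values of $f$. Suppose these probabilities are known within $\eta$. Estimate conditional probabilities by ratios clipped to $[0,1]$. The error of such a ratio, multiplied by $\Pr[\omega]$, is at most $4\eta$. This follows by direct calculation if $\Pr[\omega]\ge2\eta$, and is immediate otherwise. So $C_K$ and the sum in (11) have error $O(2^{|K|}h\eta)$.

The low-order statistics used earlier are signed sums of $O(n^3)$ values of $f$. Both the number of evaluations and their inverse precision are therefore $n^{O(1)}2^{\mathrm{poly}(L/\gamma)}$. ∎

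### A.3 Proof of Theorem 3.9

Let $\mathcal P_0$ be the model with independent uniform arrival times on $[0,1]$. All its choice distributions are uniform. For $2\le d\le\log_2n$, set $m=\lceil3d\log_2n\rceil$. For each ordered tuple $K$ of $d$ distinct items, we will build a model $\mathcal P_K$ with two properties:

- **(a)** If $K\not\subseteq S$ or $|S|>4m$, the choice distribution on $S$ is within $n^{-d}$ of uniform in total variation.
- **(b)** On some slate, its distance from uniform exceeds $2\epsilon$.

**Claim A.1.** *Suppose an algorithm outputs an $\epsilon$-accurate predictor on $\mathcal P_0$ with probability at least $2/3$, and outputs an inaccurate one on each $\mathcal P_K$ with probability at most $1/3$. For large $n$, it makes at least $n^{d/2}$ queries.*

*Proof.* Let $q$ be the number of queries. Couple the runs on $\mathcal P_0$ and $\mathcal P_K$ with the same coins, and couple the answers optimally while the histories agree. The runs differ with probability at most the expected sum of the total variation distances of the slates queried under $\mathcal P_0$.

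A uniformly random $K$ lies in a given slate of size at most $4m$ with probability at most $(4m/n)^d$. By (a), some $K$ therefore makes the runs differ with probability at most $2q(4m/n)^d$. By (b), no predictor is $\epsilon$-accurate for both models, so this probability is at least $1/3$. Hence $q\ge(n/4m)^d/6\ge n^{d/2}$. ∎

**Proof of part 2.** Let $\chi$ equal $1$ on $[\frac14,\frac12)$, $-1$ on $[\frac12,\frac34)$, and $0$ elsewhere. Give the arrival times the joint density $1+\prod_{j\in K}\chi(T_j)$ on $[0,1]^n$. If $K\not\subseteq S$, the times in $S$ are independent and uniform.

The two models can be coupled so that they differ only in the times in $K$, and only when all of those are at least $1/4$. The winners then agree if an item of $S\setminus K$ arrives before $1/4$. For $|S|>4m$, this fails with probability at most $(3/4)^{3m}\le n^{-d}$. This proves (a).

On $S=K\cup\{i\}$ with $i\notin K$,
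$$\Big|p_S(i)-\frac1{d+1}\Big|=\Big|\int_0^1\Big(\int_u^1\chi\Big)^d\,du\Big|=\frac{4^{-d}}{2(d+1)}\ge\frac{8^{-d}}2.$$
For $d=\lfloor\frac15\log_2(1/\epsilon)\rfloor$ this exceeds $2\epsilon$, which proves (b). Claim A.1 applies to every sound learner. ∎

For part 1, the planted items must be independent. We identify $K$ with $[d]$ and write $x_V=\prod_{j\in V}x_j$.

**Claim A.2.** *There are $d^2$ points $x\in[-1,1]^d$ such that $\sum_xx_V=0$ for every nonempty $V\subsetneq[d]$, while $\big|\sum_xx_{[d]}\big|=(d-1)!\,d^{-2(d-1)}2^{-d}$.*

*Proof.* Index the points by $\alpha\in[d]$ and $\beta\in\{0,\dots,d-1\}$, and write $\theta=\beta/d^2$. Set $x_j=\theta$ for $j<\alpha$ and $x_j=0$ for $j>\alpha$. Set
$$x_\alpha=-(d-\alpha)\theta\quad\text{if }\alpha<d,\qquad x_d=(-1)^\beta\binom{d-1}\beta2^{-d}\quad\text{if }\alpha=d.$$
Suppose $j=\max V<d$, and fix $\beta$. The $d-j$ points with $\alpha>j$ each contribute $\theta^{|V|}$. The point with $\alpha=j$ cancels them, and the others contribute zero.

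If $d\in V$, only $\alpha=d$ contributes, and the sum is
$$2^{-d}\sum_\beta(-1)^\beta\binom{d-1}\beta(\beta/d^2)^{|V|-1}.$$
This is a finite difference of order $d-1$. It vanishes for $|V|<d$ and has the stated magnitude for $|V|=d$. ∎

Split $[0,1]$ into $d^2$ equal cells, one for each point. On each cell, let $\psi$ be the corresponding point multiplied by the tent function that is $0$ at the ends of the cell and $1$ at its center. Extend $\psi$ periodically to a map $\mathbb R\to[-1,1]^d$. The mean of $\psi_V$ is
$$\mu_V=\frac1{(|V|+1)d^2}\sum_xx_V.$$
Thus $\mu_V=0$ for nonempty $V\subsetneq[d]$, and $|\mu_{[d]}|\ge(2d)^{-2d}$.

Let $w(u)=(1-(4u-2)^2)^m$ on $[\frac14,\frac34]$ and $w=0$ elsewhere. Define
$$k=160dm,\qquad a=\frac1{16m+4d^2k},\qquad\eta_j(u)=a\,w(u)\,\psi_j(ku).$$
Since $|w'|\le8m$ and $|\psi_j'|\le2d^2$, we have $|\eta_j'|\le1/2$. In $\mathcal P_K$ all arrival times are independent. Items outside $K$ are uniform, and for $j\in K$ we set
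$$\Pr[T_j>u]=1-u+\eta_j(u),\qquad0\le u\le1.$$
All densities lie in $[1/2,3/2]$. Define $I(V,r)=\int_0^1\eta_V(u)(1-u)^r\,du$.

**Claim A.3.** *For nonempty $V\subseteq[d]$ and integers $r\ge0$,*
$$\Big|I(V,r)-a^{|V|}\mu_V\int_0^1w(u)^{|V|}(1-u)^r\,du\Big|\le2^{-m}.$$

*Proof.* On $[\frac14,\frac34]$, the function $G(u)=w(u)^{|V|}(1-u)^r$ is a polynomial that vanishes to order at least $m$ at both ends. For complex $z$ within $1/(40d)$ of this interval,
$$|1-z|\le1,\qquad|1-(4z-2)^2|\le1+\frac1{4d}.$$
So $|G(z)|\le2^m$ there. Cauchy's estimate gives $|G^{(m)}|\le m!\,(40d)^m2^m\le(80dm)^m$ on the interval.

The function $\psi_V-\mu_V$ has period $1$ and mean zero, and it is bounded by $2$. The same is true of each of its successive mean-zero antiderivatives. Integrating by parts $m$ times produces no boundary terms, and gives
$$\Big|\int_{1/4}^{3/4}G(u)\big(\psi_V(ku)-\mu_V\big)\,du\Big|\le k^{-m}(80dm)^m=2^{-m}.$$
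Multiplying by $a^{|V|}\le1$ proves the claim. ∎

**Proof of part 1.** Set $\eta_j=0$ for $j\notin K$. Then
$$p_S(i)=\int_0^1\big(1-\eta_i'(u)\big)\prod_{j\in S\setminus\{i\}}\big(1-u+\eta_j(u)\big)\,du.$$
On each cell, the functions $\eta_j$ with $j\in K$ are constant multiples of one common function. So for $i\in K\setminus V$ we have, almost everywhere,
$$\eta_i'\,\eta_V=\frac{(\eta_{V\cup\{i\}})'}{|V|+1}.$$
Expand the product and integrate the terms containing $\eta_i'$ by parts. This expresses $p_S(i)-1/|S|$ as a combination of at most $2^d$ integrals $I(V,r)$. In each of them $\emptyset\ne V\subseteq S\cap K$ and $r\ge|S|-d-1$. The coefficients have absolute value at most $n$.

If $K\not\subseteq S$, each integral has magnitude at most $2^{-m}$ by Claim A.3. If $|S|>4m$, then $r\ge3m$, and each has magnitude at most $(3/4)^r\le2^{-m}$ because $\eta_V$ is supported on $[\frac14,\frac34]$. In both cases the total variation distance is at most $n^22^{d-m}\le n^{-d}$. This proves (a).

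For $S=K\cup\{i\}$ with $i\notin K$, the deviation $p_S(i)-\frac1{d+1}$ equals $\sum_{\emptyset\ne V\subseteq K}I(V,d-|V|)$. Since $1-v^2\ge1-|v|$ on $[-1,1]$, we have $\int w^d\ge1/(2(md+1))$. Claim A.3 therefore gives
$$\Big|p_S(i)-\frac1{d+1}\Big|\ge\frac{a^d(2d)^{-2d}}{2(md+1)}-2^{d-m}\ge(\log n)^{-C_1d}$$
for an absolute constant $C_1\ge1$ and large $n$. The last step uses $1/a=O(\log^5n)$ and $2^{d-m}\le n^{-2d}$.

Choose $d=\big\lfloor\log(1/\epsilon)/(2C_1\log\log n)\big\rfloor$. For $1/n\le\epsilon\le(\log n)^{-4C_1}$ we have $2\le d\le\log_2n$, and the deviation is at least $\sqrt\epsilon>2\epsilon$. This proves (b), and Claim A.1 completes the proof. ∎

### A.4 Proof of Proposition 3.11

Let $h=\lfloor n/2\rfloor$ and $k=\lfloor\sqrt h/4\rfloor$. We first show that no polynomial $P$ of degree at most $k$ approximates $(1-u)^h$ within $1/4$ on $[0,1]$. Such a polynomial would drop by more than $0.36$ on $[0,2/h]$. But Markov's inequality for polynomials gives $\max|P'|\le2k^2\max|P|<0.16h$ on $[0,1]$, a contradiction.

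By Hahn–Banach duality, some signed measure of norm one annihilates these polynomials and gives $(1-u)^h$ an integral greater than $1/4$. Doubling its positive and negative parts gives probability measures $\mu,\mu'$ on $[0,1]$. Their first $k$ moments agree, and their integrals of $(1-u)^h$ differ by more than $1/2$.

Let one special item have arrival law $\mu$ or $\mu'$. Let $h$ ordinary items be uniform on $[0,1]$, and let all remaining items be uniform on $[-2,-1]$. The two models agree on every slate that has at most $k+1$ items or contains one of the early items. They differ by more than $1/2$ on the slate formed by the special and ordinary items. So a learner must use a slate with more than $k+1$ items.

Finally, assign the roles to the items at random. For large $n$, a fixed slate with more than $k+1$ items avoids all early items with probability at most $(2/3)^k$. A non-adaptive learner must distinguish the two models with advantage $1/3$ for every assignment. It therefore needs at least $\frac13(3/2)^k$ queries. ∎
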